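\documentclass[prd,amsmath,amssymb,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{$f(R,\G,T)$ gravity: failure of isotropization, and a nonlinear stability analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear stability of the flat Friedmann cosmologies of conservative $f(R,\G,T)$ gravity under homogeneous anisotropic perturbations. The model $f=\alpha_1\G^m+\alpha_2R^\beta-2\alpha_3\sqrt{-T}$ was recently fitted to observations, and five of its critical points were found to have regions of linear stability. First, we prove that for $\alpha_1\alpha_2\neq0$ and all $m,\beta\neq0,1$, the Bianchi I solutions that isotropize regularly form a set of measure zero. Apart from isolated values of the exponents, none of the five points remains stable, even where linear theory predicts that the shear decays. A similar theorem holds for every Lagrangian with nondegenerate Hessian in $(R,\G)$. Next, we show that the sign of one background quantity $\Gamma$ decides the evolution over finite times. If $\Gamma<0$, nearby solutions follow the Friedmann solution. If $\Gamma>0$, open sets of data that are arbitrarily close to it, with any number of derivatives, reach a curvature singularity in an arbitrarily short time. Every accelerating solution in the interior of the fitted parameter range has $\Gamma>0$.
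\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the Universe \cite{SN} is described in the $\Lambda$CDM model by a cosmological constant whose size has no accepted explanation \cite{Wein}. One alternative is to modify the gravitational action. Two well-studied modifications are nonlinear functions of the Gauss-Bonnet invariant $\G$ \cite{NO}, and couplings to the trace $T$ of the energy-momentum tensor \cite{fRT}. They are combined in $f(R,\G,T)$ gravity \cite{Deb}.

Mandal, Chaudhary, Harko, Debnath and Mustafa \cite{M} investigated the model
\begin{equation}\label{model}
f=\alpha_1\G^m+\alpha_2R^\beta-2\alpha_3\sqrt{-T}
\end{equation}
in the flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) geometry. They fitted it to late-time data and listed eight critical points, five of which are linearly stable in parts of the $(m,\beta)$ plane. The FLRW stability of $F(R,\G)$ models has been examined in \cite{FLRW1}, and more recently in \cite{FLRW2}.

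A cosmological attractor should also survive a small anisotropy. In general relativity with a positive cosmological constant, Wald's theorem guarantees this for Bianchi I models \cite{Wald}. Isotropic attractors also occur in $R^n$ gravity \cite{LCD} and in $f(\G)$ gravity \cite{Bog}. In all these theories the Hessian determinant
\begin{equation}
\D=F_{RR}F_{\G\G}-F_{R\G}^2
\end{equation}
of the geometric Lagrangian $F(R,\G)$ vanishes. For the model (\ref{model}) it does not.

When $\D\neq0$, short scalar waves on FLRW backgrounds obey $\omega^2\propto k^4$, and are unstable or superluminal according to the sign of the coefficient \cite{DS}. The work closest to ours is that of De Felice and Tanaka \cite{DT}. They found an additional ghost on axisymmetric Bianchi I backgrounds, whose mass diverges in the isotropic limit. They also showed that the linearized shear decays as $1/[a^3(F_R+4H\dot F_\G)]$, and suggested that the ghost may be harmless near FLRW. Instabilities caused by a kinetic matrix that degenerates at isotropy are known in Einsteinian cubic gravity and related theories \cite{ECG}.

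The goal of the present paper is to settle the Bianchi I stability problem for $\D\neq0$ with the full nonlinear equations. Theorem~\ref{T1} shows that almost no solution isotropizes regularly. This needs no sign condition, so it also applies when the heavy mode oscillates. Theorem~\ref{T2} gives a sharp criterion for the immediate formation of singularities near an arbitrary nondegenerate FLRW solution. To our knowledge, both results are new. The question whether isotropization has measure zero goes back to Collins and Hawking \cite{CH}, and the use of the Liouville measure in cosmology to Gibbons, Hawking and Stewart \cite{GHS}.

The paper is organized as follows. The field equations are derived in Section~\ref{s2}. In Section~\ref{s3} we evaluate the stability parameter for the model fitted in \cite{M}. Both theorems are proved in Section~\ref{s4}, where they are applied to the critical points. Section~\ref{s5} contains our conclusions.

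\section{Overview of $f(R,\G,T)$ gravity}\label{s2}

The action is $\int(\frac12f+L_M)\sqrt{-g}\,d^4x$. We consider the conservative dust models of \cite{M},
\begin{equation}
f=F(R,\G)-2\alpha_3\sqrt{-T}.
\end{equation}
In their field equations, the dust and the $T$-dependent terms combine into a perfect fluid with density $\rho_e=\rho+2\alpha_3\sqrt\rho$ and pressure $-\alpha_3\sqrt\rho$, where $\rho\propto a^{-3}$. We use only that $\rho_e$ is a given smooth function of $N=\ln a$. Radiation or a cosmological constant may therefore be added.

We assume that $F$ is smooth, with $\D\neq0$, on an open set $\mathcal O$ of the $(R,\G)$ plane. For the model (\ref{model}), $\mathcal O$ is any open quadrant, the powers are read as $|\G|^m$ and $|R|^\beta$, and the assumption is
\begin{equation}\label{nd}
\alpha_1\alpha_2\,m(m-1)\beta(\beta-1)\neq0 .
\end{equation}
As usual \cite{DT}, we introduce
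\begin{equation}
\phi=F_R,\qquad \xi=F_\G,\qquad V=\phi R+\xi\G-F .
\end{equation}
Locally $(\phi,\xi)$ are coordinates on $\mathcal O$, with $V_\phi=R$ and $V_\xi=\G$. The Lagrangian $F$ is then equivalent to $\phi R+\xi\G-V(\phi,\xi)$.

\subsection{The generalized Friedmann equations}

Consider the Bianchi I metric $ds^2=-dt^2+\sum_ia_i^2(dx^i)^2$, with
\[
a_1=ae^{-2\gamma_+},\qquad a_{2,3}=ae^{\gamma_+\pm\sqrt3\gamma_-}.
\]
Let $H_i=\dot a_i/a_i$ and $H=\dot a/a>0$. We describe the shear by
\[
s=\dot\gamma_++i\dot\gamma_-,\qquad S=s/H,\qquad \Sigma=|S|.
\]
Then
\begin{equation}\label{w}
H_1H_2H_3=H^3(1-w),\qquad w=3\Sigma^2+2\,{\rm Re}\,S^3,
\end{equation}
and the two curvature invariants are
\begin{equation}\label{RG}
R=6(\dot H+2H^2+|s|^2),\qquad \G=\frac{8}{a^3}\frac{d}{dt}\left(a^3H_1H_2H_3\right).
\end{equation}
After integration by parts, the action reduces to the Lagrangian
\begin{equation}\label{L}
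L=a^3\left[-3\phi(H^2-|s|^2)-3H\dot\phi-4\dot\xi H_1H_2H_3-\tfrac12V-\rho_e\right].
\end{equation}
Variation of the lapse requires its energy to vanish. The off-diagonal field equations hold by reflection symmetry.

We define
\begin{equation}
x=\frac{R}{6H^2},\quad y=\frac{\G}{24H^4},\quad \eta=4H\dot\xi,\quad Q=\phi+\eta,\quad B=\frac{V+2\rho_e}{6H^2}.
\end{equation}
On FLRW backgrounds $Q$ is the kinetic coefficient of gravitational waves \cite{DT}. The momenta conjugate to $\phi$, $\xi$ and $\gamma_\pm$ are
\begin{equation}\label{mom}
p_\phi=-3a^3H,\qquad p_\xi=-4a^3H^3(1-w),\qquad p_++ip_-=6J,
\end{equation}
where
\begin{equation}\label{J}
J=a^3H\left(QS+\eta S^{*2}\right).
\end{equation}
A star denotes complex conjugation. Since $\gamma_\pm$ are cyclic, $J$ is constant.

The $\phi$ and $\xi$ equations reproduce Eq.~(\ref{RG}). Together with the energy constraint and the definition of $\eta$, they read
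\begin{align}
H'&=H(x-2-\Sigma^2),\label{e1}\\
w'&=3\left[(1-w)(x-1-\Sigma^2)-y\right],\label{e2}\\
\phi'&=B-(1-\Sigma^2)\phi-(1-w)\eta,\label{e3}\\
\xi'&=\eta/(4H^2),\label{e4}
\end{align}
where a prime denotes $d/dN$. The Euler-Lagrange equation for $a$ follows from these equations and the constancy of $J$, because $H\neq0$. For $S=0$, Eq.~(\ref{e3}) is the first Friedmann equation of \cite{M}.

\section{The model selected by the observational data}\label{s3}

For an FLRW solution we define
\begin{equation}\label{Gam}
M=F_{RR}+8H^2F_{R\G}+16H^4F_{\G\G},\qquad \Gamma=\frac{MQ}{32H^6\D}.
\end{equation}
The condition $M\neq0$ says that the Friedmann equation can be solved for $\ddot H$. We show in Section~\ref{s4} that $\Gamma$ controls the response to a small shear. Here we determine its sign.

Suppose that $F_{R\G}=0$, and put $A_1=F_{RR}$ and $A_2=16H^4F_{\G\G}$. Then $M=A_1+A_2$ and $32H^6\D=2H^2A_1A_2$. Let $q=-1-\dot H/H^2$ be the deceleration parameter. Differentiating the FLRW identity $\G=4H^2R-24H^4$ gives
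\[
\eta=A_2\left[R'+12H^2(1+q)^2\right].
\]
Equation~(\ref{e3}) reads $A_1R'+\eta=B-\phi$. Eliminating $R'$, we find
\[
MQ=A_1\phi+A_2B+12H^2(1+q)^2A_1A_2,
\]
and hence
\begin{equation}\label{Gexp}
\Gamma=\frac{F_R}{32H^6F_{\G\G}}+\frac{B}{2H^2F_{RR}}+6(1+q)^2 .
\end{equation}

The priors of \cite{M} are $\alpha_i\in[0,1]$, $m\in[1,3]$ and $\beta\in[2,3]$. Take, more generally, $\alpha_1,\alpha_2>0$, $\alpha_3\ge0$ and $m,\beta>1$. During acceleration $R=6H^2(1-q)$ and $\G=-24H^4q$ are positive. So are $F_R$, $F_{RR}$, $F_{\G\G}$ and
\[
V=(m-1)\alpha_1\G^m+(\beta-1)\alpha_2R^\beta .
\]
Therefore every accelerating FLRW solution in this range satisfies
\begin{equation}\label{pos}
M>0,\qquad Q>0,\qquad \Gamma>6(1+q)^2\ge0 .
\end{equation}

\section{Stability analysis}\label{s4}

\subsection{A short review of the methods}

We use two standard results. The first is Liouville's theorem in reduced form \cite{Arn}. Suppose that a coordinate $N$ of an autonomous Hamiltonian system satisfies $\dot N\neq0$ on an energy level. Then the evolution between slices $N={\rm const}$ of that level preserves the volume form of the remaining canonical pairs.

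The second is Fenichel's theorem \cite{Fen}. Consider a smooth system
\begin{equation}\label{fs}
n'=h(n,\zeta,\epsilon),\qquad \epsilon\zeta'=\Phi(n,\zeta,\epsilon),\qquad \zeta\in\mathbb R^2 .
\end{equation}
Suppose that, for $n$ in a closed ball, the frozen system $d\zeta/d\tau=\Phi(n,\zeta,0)$ has a hyperbolic saddle $\zeta_0(n)$. For any finite $r$ and small $\epsilon$, the following statements hold.
\begin{itemize}
\item There is a locally invariant slow manifold $\zeta=\zeta_\epsilon(n)$. It is $C^r$ in $(n,\epsilon)$ and reduces to $\zeta_0$ at $\epsilon=0$.
\item Through each of its points passes a local unstable curve, which tends to the unstable separatrix of the frozen system as $\epsilon\to0$.
\item Followed backward over an interval $\Delta N$, a point of this curve comes within $Ce^{-c\Delta N/\epsilon}$ of the orbit of its base point, provided that orbit stays inside the ball.
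\end{itemize}

\subsection{Dynamical system formulation}

A state at time $N$ is specified by $(H,R,\G,\eta,S)$, with $H>0$ and $(R,\G)\in\mathcal O$. The constraint (\ref{e3}) fixes $\dot\phi$.

In the Legendre transformation of (\ref{L}), $p_\phi$ determines $H$, and the momentum of $N$ determines $\dot\phi$. What remains is the map
\begin{equation}\label{leg}
(\eta,S)\longmapsto(w,J)
\end{equation}
at fixed $N,H,\phi$. Put $\nu=S+S^{*2}$ and $j=J/(a^3H)$. Then $\nabla_Sw=6\nu$, $\partial_\eta w=0$ and $\partial_\eta j=\nu$. Moreover, $\partial j/\partial S$ is the real symmetric map $\delta S\mapsto Q\,\delta S+2\eta S^*\delta S^*$, with eigenvalues $Q\pm2\eta\Sigma$.

The Jacobian matrix of (\ref{leg}) is thus, up to nonzero factors, a symmetric matrix bordered by $\nu$. It is invertible whenever
\begin{equation}\label{reg}
0<\Sigma<1,\qquad 2|\eta|\Sigma<|Q|,
\end{equation}
because the symmetric block is then definite and $\nu\neq0$. It is singular at $S=0$.

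Let $\mathcal P$ be the open set of states at which this matrix is invertible. Its complement has measure zero, since the determinant is a nonzero polynomial in $(\eta,S)$. On $\mathcal P$ the field equations form a smooth Hamiltonian system. By Eq.~(\ref{mom}), and after dropping the cyclic coordinates, the evolution in $N$ preserves the measure
\begin{equation}\label{dv}
dv=a^6H^4\,d\phi\,d\xi\,d\ln H\,dw\,d^2J .
\end{equation}
This measure has a smooth positive density on each slice of $\mathcal P$, so its null sets are the Lebesgue null sets.

The map (\ref{leg}) is given by three real polynomials of degree at most three. By B\'ezout's theorem it is at most $27$-to-one on $\mathcal P$. Up to this factor, volumes can be bounded by integrating in the variables $(w,J)$.

\subsection{The isotropizing solutions}

We say that a solution in $\mathcal P$ \emph{isotropizes regularly} if
\begin{itemize}
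\item it exists for all $N\ge N_0$, and $\Sigma\to0$ as $N\to\infty$;
\item the ratios $\dot H_i/H^2$ and $F_R/Q$ remain bounded;
\item the ratio $H^2F_\G/Q$ remains bounded in the case of the model (\ref{model}), or the ratio $H^8\D/Q^2$ in the case of a general $F$.
\end{itemize}
The bounds say that the curvature is at most of order $H^2$, and that $Q$ does not become negligible relative to the couplings. The limit $N\to\infty$ may be reached in finite proper time, so Big Rip solutions are included.

\begin{theorem}\label{T1}
Fix any $N_0$.

(i) For the model (\ref{model}) with parameters satisfying (\ref{nd}), the states at $N_0$ whose solutions isotropize regularly form a set of Lebesgue measure zero.

(ii) For any $F$ with $\D\neq0$, the same is true of the states whose solutions isotropize regularly with $N\Sigma\to0$.
\end{theorem}

The rate in (ii) is automatic for the approach to a de Sitter solution with $Q\to F_R\neq0$, since Eq.~(\ref{J}) then gives $\Sigma=O(a^{-3})$.

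The proof rests on the fact that nearly isotropic states occupy little phase space. For $N\geq0$, let $\mathcal T_N(K,\epsilon)$ be the set of states of $\mathcal P$ at time $N$ with $\Sigma\le\epsilon$ and
\begin{equation}\label{tube}
|x|+|S'|+|J|\le K,\qquad |\ln H|\le K(1+N),\qquad |\phi|\le K|Q|.
\end{equation}
In case (i) we also require $H^2|\xi|\le K|Q|$, and in case (ii) $H^8|\D|\le KQ^2$.

\begin{lemma}
For $\epsilon\le\epsilon_0(K)$,
\[
v(\mathcal T_N)\le C\left[\epsilon+(1+N)e^{-3N}\right]\ \text{ in case (i)},\qquad
v(\mathcal T_N)\le C(1+N)\epsilon\ \text{ in case (ii)},
\]
where $C$ is independent of $N$ and $\epsilon$.
\end{lemma}

\begin{proof}
For small $\epsilon$, Eq.~(\ref{w}) gives $2\Sigma^2\le w\le4\Sigma^2$. Since $|\eta|\le(1+K)|Q|$, Eq.~(\ref{J}) gives $|J|\ge\frac12a^3H|Q|\Sigma$. Hence
\begin{equation}\label{b1}
a^3H|Q|\sqrt w\le4K .
\end{equation}
Next, $|w'|\le6|\nu||S'|\le C\sqrt w$. By Eq.~(\ref{e2}) this confines $(x,y)$ to a thin strip,
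\begin{equation}\label{b2}
|y-x+1|\le C\sqrt w .
\end{equation}

In case (ii) we use $d\phi\,d\xi=144H^6|\D|\,dx\,dy$. By (\ref{b1}), the density of $dv$ in the variables $(x,y,\ln H,w,J)$ is
\[
144\,a^6H^{10}|\D|\le144Ka^6H^2Q^2\le C/w .
\]
The ranges of $x$ and $J$ are bounded. That of $\ln H$ has length $2K(1+N)$, and that of $y$ has length at most $C\sqrt w$. Thus
\[
v(\mathcal T_N)\le C(1+N)\int_0^{4\epsilon^2}w^{-1/2}dw\le C(1+N)\epsilon .
\]

In case (i) we put $X=a^3H\sqrt w\,\phi$ and $Y=a^3H^3\sqrt w\,\xi$. Both are bounded by (\ref{b1}), and
\[
dv=dX\,dY\,d\ln H\,\frac{dw}{w}\,d^2J .
\]
By (\ref{b2}), at least one of $|x|$ and $|y|$ is $\geq1/3$, and both are bounded.

Consider the part where $|y|\ge1/3$. There $|Y|$ is a nonzero constant times $b|y|^{m-1}$, with $b=a^3\sqrt w\,H^{4m-1}$. The bound on $Y$ therefore forces $b\le C$. Fixing $(X,H,w)$ fixes $x$, because $\beta\neq1$. Then (\ref{b2}) restricts $Y$ to a set of length at most $Cb\sqrt w$. The volume of this part is at most
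\[
C\int_0^{4\epsilon^2}\frac{dw}{\sqrt w}\int_{b\le C}b\,d\ln H .
\]
If $m\neq1/4$, the inner integral is at most $C/|4m-1|$, and the result is $O(\epsilon)$. If $m=1/4$, the condition $b\le C$ means $\sqrt w\le Ce^{-3N}$. The bound on $\ln H$ then gives $O((1+N)e^{-3N})$.

The part where $|x|\ge1/3$ is treated in the same way, with $X$ and $Y$ exchanged and $b=a^3\sqrt w\,H^{2\beta-1}$. The special exponent is now $\beta=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Bounds on $\dot H_i/H^2$ and $\Sigma$ give bounds on $x$, $S'$ and $(\ln H)'$. Hence every solution in question satisfies, for some integer $K$ and all large $N$, the $K$-dependent conditions defining $\mathcal T_N$. Let $\mathcal I_K$ be the set of their states at $N_0$. It suffices to show that $v(\mathcal I_K)=0$.

In case (i), fix a small $\epsilon$. Let $\mathcal I_{K,l}$ be the set of states whose solutions lie in $\mathcal T_N(K,\epsilon)$ for all $N\ge l$. These sets increase with $l$, and they cover $\mathcal I_K$. Invariance of $v$ gives
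\[
v(\mathcal I_{K,l})\le\liminf_{N\to\infty}v(\mathcal T_N)\le C\epsilon .
\]
Thus $v(\mathcal I_K)\le C\epsilon$ for every small $\epsilon$. In case (ii) the same argument applies with $\mathcal T_N(K,\epsilon/(1+N))$.
\end{proof}

\subsection{Critical points and their stability}

Among the variables $x_1,\dots,x_7$ of \cite{M}, we need
\[
x_1=\phi'/\phi,\qquad x_3=x,\qquad x_6=4H^2\xi/\phi,\qquad x_7=\eta/\phi .
\]
In particular $Q=(1+x_7)\phi$. We measure the distance from an FLRW critical point by the $x_i$ together with $\Sigma$ and $|S'|$. The last two control the Weyl tensor in units of $H^2$. At each critical point we put $\lambda=1+x_1+x_3$, so that linear theory predicts $\Sigma\propto e^{-\lambda N}$.

\begin{corollary}
Assume (\ref{nd}), and let $P$ be an FLRW critical point of the model (\ref{model}) with $1+x_7\neq0$. The Bianchi I solutions converging to $P$ have measure zero. If also $\lambda\neq0$, then $P$ has a neighborhood in which almost no solution stays for all later $N$.
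\end{corollary}

\begin{proof}
Near $P$ all the ratios in the definition of regular isotropization are bounded, which gives the first claim. Near $P$ we also have $J\neq0$ on $\mathcal P$, and $\Sigma$ is comparable to $|J|/(a^3H|\phi|)$. By Eq.~(\ref{e1}),
\[
\left[\ln(a^3H|\phi|)\right]'=1+x_1+x_3-\Sigma^2 .
\]
If $\lambda<0$, a solution that stayed in a small neighborhood would have $\Sigma\to\infty$, which is impossible. If $\lambda>0$, it would have $\Sigma\to0$, and Theorem~\ref{T1}(i) applies.
\end{proof}

The values of $x_1$ and $x_7$ at the critical points follow from the FLRW system of \cite{M}.
\begin{itemize}
\item \textbf{Critical points $P_1$, $P_2$, $P_7$:} These have $x_7=0$, and were not found to be stable even within FLRW.\footnote{Since $x_5\propto a^{-3/2}/(H^2\phi)$, its FLRW equation is $x_5'=(\frac52-2x_3-x_1)x_5$, whereas \cite{M} has $-\frac12$ in place of $\frac52$. The correction moves $P_2$ and $P_7$, which still have $x_7=0$. It does not move the other points.}
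\item \textbf{Critical point $P_3$:} This is the de Sitter point, with $x_7=0$ and $\lambda=3$.
\item \textbf{Critical point $P_4$:} Here $1+x_7=(64m^2-32m-1)/(8m-1)$ and $\lambda=5-8m$.
\item \textbf{Critical point $P_5$:} Here $1+x_7=(2\beta+1)(\beta-1)/\beta$ and $\lambda=4-2\beta$.
\item \textbf{Critical point $P_6$:} Here $x_7=0$ and $\lambda=3/(2\beta)$.
\item \textbf{Critical point $P_8$:} Here $x_7=0$ and $\lambda=(4\beta-5)/(\beta-1)$.
\end{itemize}
At $P_4$, $P_5$ and $P_8$, the number $-\lambda$ is one of the eigenvalues given in \cite{M}, so $\lambda>0$ wherever these points are stable in FLRW. Under (\ref{nd}), the Corollary therefore removes every stability region found there, except possibly at $m=(2\pm\sqrt5)/8$ for $P_4$ and $\beta=-1/2$ for $P_5$.

Theorem~\ref{T1} does not depend on a list of critical points. It also covers limits with $x_6\to\infty$, provided $x_6/(1+x_7)$ and $1/(1+x_7)$ stay bounded.

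\subsection{Evolution near an FLRW solution}

Let $\bar H(N)$ describe an expanding flat FLRW solution on $I=[N_0,N_1]$, along which $\D MQ\neq0$. Then $\Gamma$ has a constant sign on $I$. For a Bianchi I state at $N_0$ we define
\[
d_k=\max_i\,\max_{0\le l\le k}\left|\partial_N^l(H_i-\bar H)\right|_{N=N_0}.
\]

\begin{theorem}\label{T2}
(a) Suppose that $\Gamma>0$. For every $k$ and every $\delta>0$ there is a nonempty open set of states in $\mathcal P$, with $d_k<\delta$, whose solutions end at some $N_s<N_0+\delta$. As $N\to N_s$, the quantities $H_i$, $R$ and $\G$ have finite limits, while the Weyl tensor obeys
\[
C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}\ge\frac{c}{N_s-N},\qquad c>0 .
\]

(b) Suppose that $\Gamma<0$. For any sequence of states in $\mathcal P$ with $d_2\to0$, the solutions eventually exist on all of $I$, and $H_i\to\bar H$ in $C^1(I)$.
\end{theorem}

\subsubsection{Slow and fast variables}

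The equations and $\Gamma$ are invariant under $(F,\rho_e)\to(-F,-\rho_e)$, so we may assume $Q>0$ on the background. We define
\[
\psi=\phi+4H^2(1-w)\xi,\qquad u=3\left[(1-w)(x-1)-y\right],\qquad z=(H,\psi),
\]
and, at fixed $H$ and $w$, the vector
\[
{\bf e}=(1-w)\partial_\phi-\frac1{4H^2}\partial_\xi .
\]
Then ${\bf e}\psi=0$. Since $(R,\G)$ is the gradient of $V$, we also have
\[
\kappa:={\bf e}u=\frac{1}{2H^2}\,{\rm Hess}\,V({\bf e},{\bf e}).
\]
The Hessian of $V$ is the inverse of that of $F$, which gives $\kappa=M/(32H^6\D)\neq0$ at $w=0$. Hence $(N,z,w,u)$ can replace $(N,H,\phi,\xi,w)$ as coordinates near the background.

Substitute $\eta=Q-\phi$ in Eqs.~(\ref{e1})--(\ref{e4}). Their right-hand sides become affine in $\Sigma^2$ and $Q$, and the coefficient of $Q$ is the vector $-{\bf e}$. In the new coordinates they therefore take the form
\begin{equation}\label{nf}
z'=g_0+\Sigma^2g_1,\qquad w'=u-3(1-w)\Sigma^2,\qquad u'=\kappa(Q_0-Q)+\Sigma^2g_2 .
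\end{equation}
Here $g_0,g_1,g_2,\kappa,Q_0$ are smooth functions of $(N,z,w,u)$, including at $w=0$. Note that $Q$ does not appear in $z'$. The FLRW solutions are those with $\Sigma=w=u=0$, $Q=Q_0$ and $z'=g_0$. On them $\Gamma=\kappa Q_0$.

Now put
\[
J=\epsilon J_0,\quad |J_0|=1,\qquad S=\epsilon\hat S,\qquad w=\epsilon^2W,\qquad u=\epsilon U .
\]
Equations~(\ref{w}) and (\ref{J}) become
\[
W=3|\hat S|^2+2\epsilon\,{\rm Re}\,\hat S^3,\qquad \frac{J_0}{a^3H}=Q\hat S+\epsilon(Q-\phi)\hat S^{*2}.
\]
At $\epsilon=0$ they have the nondegenerate solution $\hat S=J_0\sqrt{W/3}$, $Q=\sqrt{3/W}/(a^3H)$. By the implicit function theorem it extends smoothly to small $\epsilon$, for $W$ in compact subsets of $(0,\infty)$ and bounded $U$. The resulting states satisfy (\ref{reg}).

With $n=(N,z)$ and $\zeta=(W,U)$ we obtain a smooth system of the form (\ref{fs}),
\begin{equation}\label{sc}
n'=h_0(n)+O(\epsilon),\qquad \epsilon W'=U+O(\epsilon),\qquad
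\epsilon U'=\Gamma\left(1-\sqrt{W_0/W}\right)+O(\epsilon).
\end{equation}
Here $n'=h_0(n)$ is the FLRW system, while $\Gamma=\kappa Q_0$ and $W_0=3/(a^3HQ_0)^2$ are evaluated at $w=u=0$.

The frozen system has the equilibrium $\zeta_0=(W_0,0)$, with eigenvalues $\pm\sqrt{\Gamma/(2W_0)}$, and the first integral
\begin{equation}\label{En}
\mathcal E=\tfrac12U^2-\Gamma\left(\sqrt W-\sqrt{W_0}\right)^2 .
\end{equation}

\subsubsection{Proof of part (a)}

\emph{Choice of data.} The equilibrium is a saddle, so Fenichel's theorem applies. Take $J_0=1$ and $r=k+2$. Consider the solution on the slow manifold that has the background value of $z$ at $N_0$. It is $C^r$ in $(N,\epsilon)$, and $S=\epsilon\hat S$ along it. Hence its $d_k$ is $O(\epsilon)$.

At $N=N_0+\sqrt\epsilon$, choose a point on its unstable curve, at a small fixed distance and on the side $U<0$. Follow this point back to $N_0$. There it lies within $Ce^{-c/\sqrt\epsilon}$ of the slow solution. By (\ref{sc}), $\partial_N^lH_i$ is $\epsilon^{-l}$ times a smooth function of $(n,\zeta,\epsilon)$. The new solution therefore also has $d_k\to0$ as $\epsilon\to0$.

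\emph{Departure from the slow manifold.} By Eq.~(\ref{En}), the unstable separatrix of the frozen system is
\[
U=\sqrt{2\Gamma}\left(\sqrt W-\sqrt{W_0}\right).
\]
Its branch $U<0$ reaches $W=W_0/16$ after a finite interval of $\tau=N/\epsilon$. By continuous dependence, at some $N_2=N_0+\sqrt\epsilon+O(\epsilon)$ our solution satisfies
\begin{equation}\label{entry}
W<W_0/9,\qquad -U_2<U<-U_1,\qquad z=\bar z(N_0)+O(\sqrt\epsilon),
\end{equation}
with positive constants $U_1,U_2$ independent of $\epsilon$.

\emph{Arrival at $w=0$.} We return to the exact equations (\ref{nf}). Consider the maximal interval after $N_2$ on which
\[
0<w\le w(N_2),\qquad u\le-\epsilon U_1,\qquad Q\ge2Q_0,
\]
and on which $(N,z,u)$ stays in a small fixed neighborhood of $(N_0,\bar z(N_0),0)$.

On this interval $\Sigma=O(\epsilon)$, by (\ref{w}) and continuity, and $|\eta|\le CQ$. Thus (\ref{reg}) holds, and Eqs.~(\ref{w}) and (\ref{J}) give
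\[
Q=Q_0\sqrt{W_0/W}\,\left[1+O(\epsilon)\right].
\]
By (\ref{entry}) this exceeds $\frac52Q_0$ if the neighborhood is small enough. Since $\kappa>0$, Eq.~(\ref{nf}) yields
\[
w'\le-\epsilon U_1,\qquad -\frac{C\epsilon}{\sqrt w}\le u'<0,\qquad |z'|\le C .
\]
The interval therefore has length $O(\epsilon)$, and $z$ changes by $O(\epsilon)$. The change of $u$ is at most
\[
\frac{C}{U_1}\int_0^{w(N_2)}\frac{dw}{\sqrt w}=O(\epsilon).
\]
So none of the defining conditions can fail, except $w>0$. While $w$ is bounded away from zero, the state remains in a compact subset of $\mathcal P$. Hence $w\to0$ at some $N_s=N_2+O(\epsilon)$, where $z$ has a finite limit and $u\to u_s<0$. The limits of $H_i$, $R$ and $\G$ are then finite too.

\emph{The curvature.} We have $w'\to u_s$ and $w\sim|u_s|(N_s-N)$. Consequently
\[
|S'|\ge\frac{|w'|}{6\Sigma(1+\Sigma)}\ge\frac{c}{\sqrt{N_s-N}} .
\]
The magnetic part of the Weyl tensor vanishes. The eigenvalues $E_i$ of its electric part are, up to an overall sign, $\frac12(\dot H_i-\dot H)$ plus terms quadratic in the $H_j$. It follows that
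\[
C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}=8\sum_iE_i^2\sim12|\dot s|^2\sim12H^4|S'|^2,
\]
which gives the stated bound.

Finally, the argument after $N_2$ used only the conditions (\ref{entry}), and it is uniform in $J_0$. These conditions, and $d_k<\delta$, persist under small changes of the state at $N_0$. We thus obtain an open set of data. \qed

\subsubsection{Proof of part (b)}

If $d_2\to0$, the initial values of $R$, $\G$ and their first derivatives converge to those of the background. So do $z$ and $Q$, while $S,S'\to0$. By Eq.~(\ref{J}), $\epsilon=|J|$ is positive and comparable to $\Sigma$, and $W\to W_0$. Also $u=O(\Sigma|S'|+\Sigma^2)$, so $U\to0$. The initial states therefore belong to the system (\ref{sc}), and $\zeta\to\zeta_0$.

The matrix $A=\partial_\zeta\Phi(n,\zeta_0,0)$ is invertible. We define $\zeta_1(n)$ and $\chi$ by
\[
A\zeta_1=(D\zeta_0)h_0-\partial_\epsilon\Phi(n,\zeta_0,0),\qquad \chi=\zeta-\zeta_0-\epsilon\zeta_1 .
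\]
Taylor expansion gives
\[
\epsilon\chi'=\Phi(n,\zeta_0+\chi,0)+O(\epsilon|\chi|+\epsilon^2).
\]
Let $\hat{\mathcal E}(n,\chi)=\mathcal E(n,\zeta_0(n)+\chi)$. Since $\Gamma<0$, it is comparable to $|\chi|^2$ for small $\chi$, and $\partial_n\hat{\mathcal E}=O(|\chi|^2)$. The leading term of $\chi'$ does not change $\hat{\mathcal E}$, because $\mathcal E$ is a first integral of the frozen system. Hence
\[
|\hat{\mathcal E}'|\le C(\hat{\mathcal E}+\epsilon^2),
\]
uniformly in $J_0$, as long as $\chi$ is small and $n$ is near the background.

We apply Gr\"onwall's inequality to this bound and to $n'=h_0+O(\epsilon)$. It shows that the solutions exist on $I$, and that $\chi\to0$ and $z\to\bar z$ uniformly. Then $S=O(\epsilon)$ and $S'=O(\epsilon+|\chi|)$ tend to zero, and Eq.~(\ref{e1}) gives $H'\to\bar H'$. \qed

\subsection{Discussion of the cosmological behavior}

The linear formula of \cite{DT} follows from Eq.~(\ref{J}) when $Q$ is given its background value. In the nonlinear theory, however, $J$ and $w$ are independent canonical quantities, and $|Q|\simeq\sqrt3\,|J|/(a^3H\sqrt w)$ is a ratio of two small numbers. Nothing forces it to stay near its background value.

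Near the slow manifold $\epsilon^2W_0\simeq3\Sigma^2$. For $\Gamma>0$ the leading growth rate per unit $N$ is therefore $\sqrt{\Gamma/6}/\Sigma$, so a smaller shear gives a faster instability. By (\ref{pos}), this rate exceeds $|1+q|/\Sigma$ throughout the interior of the prior range of \cite{M}, whenever the expansion accelerates. The fit reported there has $H_0=66.1$ km/s/Mpc and $1+q_0=\frac32\Omega_{m0}\simeq0.44$. For an illustrative shear $\Sigma=10^{-10}$, the present growth time is below four years.

The hypothesis $\D\neq0$ cannot be dropped. For $\alpha_1=0$ or $m=1$ we have $\dot\xi=0$, and Eq.~(\ref{J}) gives exactly
\[
\Sigma'=-(1+x_1+x_3-\Sigma^2)\Sigma .
\]
The shear enters the other equations only through $\Sigma^2$. A hyperbolic FLRW sink with $\lambda>0$ then remains a sink, as is known for $R^n$ gravity \cite{LCD}.

The point $P_8$ with $\beta>2$ and $1<m<\beta/2$ shows the contrast. It is an FLRW sink at which the Gauss-Bonnet term becomes negligible, since $x_6\to0$. It attracts an open set of Bianchi I solutions when $\alpha_1=0$, but only a null set for any $\alpha_1\neq0$, however small.

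\section{Conclusions}\label{s5}

We have extended the stability analysis of the model (\ref{model}) from linear isotropic perturbations to nonlinear anisotropic ones. When the Lagrangian is nonlinear in both $R$ and $\G$, the regularly isotropizing solutions have measure zero. Apart from three exceptional values of the exponents, none of the stable critical points of \cite{M} survives.

We have also found a sharp criterion for finite times. For $\Gamma>0$ there are data arbitrarily close to the FLRW solution whose lifespan is arbitrarily short. This is the case for every accelerating solution in the interior of the fitted parameter range. For $\Gamma<0$ the FLRW solution approximates its neighbors on finite intervals, but Theorem~\ref{T1} still applies at late times. The heavy mode of \cite{DT} thus fails to decouple from the classical dynamics for either sign.

These results have some limits. The singularity of Theorem~\ref{T2} is a scalar curvature singularity, but a weak one, since the expansion rates stay finite. For $\Gamma<0$ we have not determined where solutions go after leaving an attractor. We have not treated nonconservative couplings, or limits in which $Q$ becomes negligible. Finally, the theorems concern the classical field equations as they stand, which is how they were used in \cite{M}. An effective theory that discards the fast mode is not excluded, but it would need an additional rule for selecting solutions. Without such a rule, the search for stable cosmologies in this class should be directed to Lagrangians with $\D=0$.

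\begin{thebibliography}{99}
\bibitem{SN} A. G. Riess et al., Astron. J. {\bf 116}, 1009 (1998); S. Perlmutter et al., Astrophys. J. {\bf 517}, 565 (1999).
\bibitem{Wein} S. Weinberg, Rev. Mod. Phys. {\bf 61}, 1 (1989).
\bibitem{NO} S. Nojiri and S. D. Odintsov, Phys. Lett. B {\bf 631}, 1 (2005).
\bibitem{fRT} T. Harko, F. S. N. Lobo, S. Nojiri, and S. D. Odintsov, Phys. Rev. D {\bf 84}, 024020 (2011).
\bibitem{Deb} U. Debnath, Int. J. Mod. Phys. A {\bf 35}, 2050203 (2020).
\bibitem{M} R. Mandal, H. Chaudhary, T. Harko, U. Debnath, and G. Mustafa, arXiv:2506.07623.
\bibitem{FLRW1} M. M. Ivanov and A. V. Toporensky, arXiv:1106.5179; \'A. de la Cruz-Dombriz and D. S\'aez-G\'omez, arXiv:1112.4481; S. Santos da Costa et al., arXiv:1802.02572.
\bibitem{FLRW2} N. Dimakis et al., arXiv:2505.02663; F. Tello-Ortiz, B. Mishra, Y. G\'omez-Leyton, and J. B\'aez Cuevas, arXiv:2610.03752; H. Dong, arXiv:2611.38963.
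\bibitem{Wald} R. M. Wald, Phys. Rev. D {\bf 28}, 2118 (1983).
\bibitem{LCD} J. A. Leach, S. Carloni, and P. K. S. Dunsby, Class. Quantum Grav. {\bf 23}, 4915 (2006).
\bibitem{Bog} R. Bogadi, A. Giacomini, M. Govender, C. Hansraj, G. Leon, and A. Paliathanasis, arXiv:2508.18055.
\bibitem{DS} A. De Felice and T. Suyama, arXiv:0904.2092; A. De Felice, J.-M. G\'erard, and T. Suyama, arXiv:1005.1958.
\bibitem{DT} A. De Felice and T. Tanaka, {\it Inevitable ghost and the degrees of freedom in $f(R,\G)$ gravity}, arXiv:1006.4399.
\bibitem{ECG} M. C. Pookkillath, A. De Felice, and A. A. Starobinsky, arXiv:2004.03912; J. Beltr\'an Jim\'enez and A. Jim\'enez-Cano, arXiv:2009.08197; {\it Anisotropic ghosts in cosmological and quasitopological gravities}, arXiv:2612.35122.
\bibitem{CH} C. B. Collins and S. W. Hawking, Astrophys. J. {\bf 180}, 317 (1973).
\bibitem{GHS} G. W. Gibbons, S. W. Hawking, and J. M. Stewart, Nucl. Phys. B {\bf 281}, 736 (1987).
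\bibitem{Arn} V. I. Arnold, {\it Mathematical Methods of Classical Mechanics}, 2nd ed. (Springer, 1989), Secs. 44--45.
\bibitem{Fen} N. Fenichel, J. Differential Equations {\bf 31}, 53 (1979); C. K. R. T. Jones, {\it Geometric singular perturbation theory}, Lecture Notes in Mathematics {\bf 1609} (Springer, 1995), pp. 44--118.
\end{thebibliography}

\end{document}
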